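\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Monochromatic matchings in hypergraphs with large codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Dirac-type version of the Alon--Frankl--Lov\'asz theorem. For every $k\ge 2$, if a $k$-uniform hypergraph on $n$ vertices has minimum codegree at least $\frac{k+2}{2k+2}n$, then every $2$-coloring of its edges has a monochromatic matching of size $(\frac1{k+1}-o(1))n$. This is asymptotically all that the complete hypergraph guarantees, and the constant $\frac{k+2}{2k+2}$ cannot be lowered. More generally, minimum codegree $\delta n$ forces a monochromatic matching of size $(f_k(\delta)-o(1))n$, where
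\[
f_k(\delta)=\min\left\{\frac{\delta}{2},\ \frac{\max\{1,2\delta\}}{k+2},\ \frac1{k+1}\right\}.
\]
This is best possible for every $\delta$ when $k$ is even, and for every $\delta$ outside an interval of length less than $1/k$ when $k$ is odd. The case $k=2$ is due to Gy\'arf\'as and S\'ark\"ozy. For $r$ colors, we give a bound that is tight for small $\delta$, and we show that the Alon--Frankl--Lov\'asz bound holds asymptotically at a relative codegree less than $1$ that does not depend on $k$.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, its edges. A \emph{matching} is a family of edges no two of which meet, and $\nu(H)$ is the maximum size of a matching in $H$. The \emph{degree} of a $(k-1)$-set is the number of edges containing it, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least such degree. If the edges of $H$ are colored with $1,\ldots,r$, then $H_i$ denotes the spanning subgraph formed by the edges of color $i$. A matching is \emph{monochromatic} if it lies in some $H_i$.

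Alon, Frankl, and Lov\'asz \cite{AFL} proved that every $r$-edge-coloring of the complete $k$-graph on $n$ vertices has a monochromatic matching of size
\[
\left\lfloor \frac{n+r-1}{k+r-1}\right\rfloor,
\]
and that this is best possible. Their theorem settled a conjecture of Erd\H{o}s. It extends Lov\'asz's solution \cite{Lo} of Kneser's conjecture and the diagonal case of a theorem of Cockayne and Lorimer \cite{CL} on graphs.

We ask what remains of this theorem when completeness is replaced by a degree condition. Schelp \cite{Sc} raised questions of this type for graphs. Gy\'arf\'as and S\'ark\"ozy \cite{GS} solved the problem for matchings in 2-edge-colored graphs: minimum degree $\delta n$ forces a monochromatic matching of size about $\min\{\delta/2,1/3\}n$. Omidi, Raeisi, and Rahimi \cite{ORR} extended their work to more colors.

Less is known for $k\ge 3$. With one color, R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} showed that minimum codegree $\delta n$ forces a matching of size $\min\{\delta,1/k\}n-O(1)$, and Han \cite{Han} found the exact threshold for near perfect matchings. By pigeonhole, one gets a monochromatic matching of size about $\min\{\delta/r,1/(rk)\}n$. For $\delta>1/2$, the color-bias theorems of Gishboliner, Glock, and Sgueglia \cite{GGS} and of Balogh, Treglown, and Z\'arate-Guer\'en \cite{BTZ} improve $1/(rk)$ by a small constant. At the other end, Gishboliner, Glock, Michaeli, and Sgueglia \cite{GGMS} proved a defect version of the Alon--Frankl--Lov\'asz theorem. For every $\gamma>0$ there is $\varepsilon>0$ such that, for large $n$, edge density $1-\varepsilon$ forces a monochromatic matching of size $(\frac1{k+r-1}-\gamma)n$. Here $\varepsilon$ has to tend to $0$ with $\gamma$. These results leave open whether any fixed $\delta<1$ gives the asymptotic value $n/(k+r-1)$, and which $\delta$ is the least that does.

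For $0<\delta<1$, let $m_{k,r}(n,\delta)$ be the largest $m$ such that every $r$-edge-colored $k$-graph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge\delta n$ has a monochromatic matching of size $m$. Let
\[
\delta^*(k,r)=\inf\left\{\delta:\ m_{k,r}(n,\delta)=\Big(\frac1{k+r-1}+o(1)\Big)n\right\}.
\]
Our main result concerns two colors.

\begin{theorem}\label{two}
Let $k\ge 2$ and $0<\delta<1$, and let
\[
f_k(\delta)=\min\left\{\frac{\delta}{2},\ \frac{\max\{1,2\delta\}}{k+2},\ \frac1{k+1}\right\}.
\]
Then $m_{k,2}(n,\delta)\ge (f_k(\delta)-o(1))n$. Moreover, $m_{k,2}(n,\delta)=(f_k(\delta)+o(1))n$, except possibly when $k$ is odd and $\frac{k+1}{2k+4}<\delta<\frac{k+2}{2k+3}$.
\end{theorem}

The exceptional interval lies below $\frac{k+2}{2k+2}$, so the threshold is determined in every uniformity.

\begin{coro}\label{threshold}
For every $k\ge 2$, we have $\delta^*(k,2)=\dfrac{k+2}{2k+2}$.
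\end{coro}

For $k\ge 3$, the function $f_k$ has a plateau which is absent for graphs. It reaches $1/(k+2)$ already at $\delta=2/(k+2)$ and keeps this value up to $\delta=1/2$. It then rises linearly to $1/(k+1)$. For an arbitrary number of colors, we prove the following.

\begin{theorem}\label{many}
Let $k,r\ge 2$ and $J=k+2r-2$.
\begin{itemize}
\item[$(i)$] For $0<\delta<1$, we have $m_{k,r}(n,\delta)\ge(\min\{\delta/r,1/J\}-o(1))n$. This is asymptotically tight if $\delta\le\max\{r,\lfloor J/r\rfloor\}/J$.
\item[$(ii)$] We have
\[
1-\frac1r-\frac1{k+r}\ \le\ \delta^*(k,r)\ \le\ 1-\frac{k-1}{(k+r-1)\binom{r}{\lfloor r/2\rfloor}}.
\]
\end{itemize}
\end{theorem}

In particular, $\delta^*(k,r)\le 1-1/(r2^r)$ for all $k$, and $\delta^*(k,3)=2/3+O(1/k)$.

Our starting point is the method of Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov \cite{AFHRRS}. They take a minimum fractional vertex cover, examine the edges through the lightest vertices, and return to matchings by random sampling. With $r$ colors there are $r$ covers, and no vertex need be light in all of them. We proceed as follows:
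\begin{itemize}
\item choose a fractional $(k-1)$-set that is balanced among the $r$ covers, by maximizing a product;
\item round it in several ways, and show that one of the roundings has small degree unless some cover is heavy;
\item apply this to random subgraphs of bounded order, and average the resulting fractional matchings.
\end{itemize}
The proof uses neither topology nor the Alon--Frankl--Lov\'asz theorem.

Section 2 contains the constructions. In Section 3, we prove the balancing and rounding lemmas. We use them in Section 4 to find monochromatic fractional matchings, and in Section 5 we pass to matchings. In Section 6, we deduce the theorems and state what remains open.

We need a little more notation. We write $[r]=\{1,\ldots,r\}$, and $\one_A$ for the indicator function of a set $A$. If $w$ is a real function and $T$ is a multiset, then $w(T)$ is the sum of $w$ over $T$, with multiplicities. All asymptotic notation refers to $n\to\infty$ with $k,r,\delta$ fixed.

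\section{Hypergraphs with small monochromatic matchings}

In this section, we prove the upper bounds on $m_{k,r}(n,\delta)$. It suffices to give examples with minimum codegree at least $\delta n-C$ for a constant $C$. Indeed, add $\lceil C/(1-\delta)\rceil$ new vertices, together with all $k$-sets containing a new vertex, in color 1. For large $n$, the new $k$-graph has relative codegree at least $\delta$, and its monochromatic matchings are larger by at most a constant. For the same reason, we may ignore rounding in the sizes of sets.

\begin{lemma}\label{upper}
Let $k,r\ge 2$, $J=k+2r-2$, and $0<\delta<1$. Then $m_{k,r}(n,\delta)\le\tau n+O(1)$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $\tau=\delta/r$;
\item[$(ii)$] $\tau=1/(k+r-1)$;
\item[$(iii)$] $\tau=1/J$ and $\delta\le\lfloor J/r\rfloor/J$;
\item[$(iv)$] $\tau=1/(k+r)$ and $\delta\le 1-\lceil (k+r)/r\rceil/(k+r)$;
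\item[$(v)$] $r=2$, $\tau=2\delta/(k+2)$, and $\lfloor (k+2)/2\rfloor\,\tau\ge 1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, take disjoint sets $W_1,\ldots,W_r$ of size $\delta n/r$. Let the edges be the $k$-sets meeting their union, and color each edge with the least $i$ such that it meets $W_i$.

The other examples have a common form. Take positive integers $j_1,\ldots,j_r$, any two differing by at most 1, and a partition of an $n$-set $V$ into sets $A_1,\ldots,A_r,B_1,\ldots,B_r$, some of which may be empty. Put $w_i=\one_{A_i}+2\cdot\one_{B_i}$. A $k$-set $e$ is an edge of $H$ if $w_i(e)\ge j_i$ for some $i$, and its color is the least such $i$. Then
\[
\nu(H_i)\le (|A_i|+2|B_i|)/j_i\qquad\text{for } i\in[r].
\]
For $(ii)$--$(iv)$, we take $\sum_i j_i=1/\tau$, $B_i=\emptyset$, and $|A_i|=j_i\tau n$. So $\nu(H_i)\le\tau n$, and we only have to check the codegrees.

In $(ii)$, we have $\sum_i(j_i-1)=k-1$, so $H$ is complete. In $(iii)$, we have $\sum_i(j_i-2)=k-2$. Hence every $(k-1)$-set $S$ satisfies $|S\cap A_i|\ge j_i-1$ for some $i$, and then each vertex of $A_i\setminus S$ extends $S$ to an edge. For the last two cases, we claim that

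\begin{itemize}
\item[(1)] if $\sum_i j_i=k+r$, then $\delta_{k-1}(H)\ge n-k+1-\max_i|A_i|$.
\end{itemize}
To see this, let $e$ be a $k$-set that is not an edge. Then $k\le\sum_i w_i(e)\le\sum_i(j_i-1)=k$. So $e$ avoids every $B_i$ and has exactly $j_i-1$ vertices in each $A_i$. Thus the vertices that extend a given $(k-1)$-set to a non-edge all lie in one set $A_i$. $\Box$

\medskip

Now $(iv)$ follows from (1). For $(v)$, take $j_1+j_2=k+2$ and
\[
|A_i|=(1-\delta)n,\qquad |B_i|=\tfrac12\big(j_i\tau-(1-\delta)\big)n\qquad (i=1,2).
\]
These numbers are nonnegative by assumption, and their sum is $n$. We have $\nu(H_i)\le\tau n$, and (1) gives $\delta_{k-1}(H)\ge\delta n-k+1$.
\end{proof}

\section{Balancing and rounding}

An \emph{$r$-weighting} of a finite nonempty set $V$ is a sequence $x=(x_1,\ldots,x_r)$ of functions from $V$ to $[0,1]$. We give $V$ the uniform probability measure $\mu$, and write $\bar g$ for the average of a function $g$ on $V$. For a multiset $T$ of elements of $V$, let
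\[
C(T)=\{v\in V:\ x_i(T)+x_i(v)\ge 1\text{ for some } i\in[r]\}.
\]
In our application, $x_i$ is a fractional vertex cover of color $i$, so $C(T)$ contains every vertex that extends $T$ to an edge.

The first lemma finds a fractional multiset of size $t$ that leaves the same amount of room in every color, after the colors are suitably scaled. The scaling comes from maximizing a product, as in Nash's bargaining solution \cite{Na}.

\begin{lemma}\label{balance}
Let $t,r$ be positive integers and let $0<\tau\le 1/(t+r)$. Let $x$ be an $r$-weighting of $V$ with $\bar x_i<\tau$ for all $i$. Then there exist reals $\lambda_1,\ldots,\lambda_r>0$ and $0\le\rho<1$, elements $v_1,\ldots,v_m\in V$ with $m\le r$, and reals $y_1,\ldots,y_m\ge 0$ with sum $t$, such that the functions $z_i=\lambda_ix_i$ and $s=z_1+\cdots+z_r$ satisfy the following:
\begin{itemize}
\item[$(i)$] $s(v)\ge\rho$ for all $v\in V$, with equality for $v_1,\ldots,v_m$;
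\item[$(ii)$] $\lambda_i-\sum_j y_jz_i(v_j)=1$ for all $i\in[r]$;
\item[$(iii)$] $\bar s<\tau(r+t\rho)$;
\item[$(iv)$] $\mu(\{v: s(v)\ge 1\})<r\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\subseteq\R^r$ be the convex hull of the points $x(v)$, $v\in V$. Choose $u\in P$ to maximize $\prod_i(1-tu_i)$ subject to $tu_i\le 1$ for all $i$. The point $(\bar x_1,\ldots,\bar x_r)$ belongs to $P$ and gives a positive product. Hence $tu_i<1$ for all $i$. Put
\[
\lambda_i=\frac1{1-tu_i}\qquad\text{and}\qquad\rho=\sum_i\lambda_iu_i.
\]
For $v\in V$, the derivative of $\sum_i\log(1-tu_i)$ at $u$ in the direction $x(v)-u$ equals $-t(s(v)-\rho)$. It cannot be positive, so $s(v)\ge\rho$.

Therefore $u$ is a convex combination of points $x(v)$ with $s(v)=\rho$. These points lie in a hyperplane of $\R^r$, so $r$ of them suffice by Carath\'eodory's theorem. Write $tu=\sum_{j=1}^m y_jx(v_j)$ accordingly. Then $(i)$ and $(ii)$ hold. Summing $(ii)$ over $i$ gives $\sum_i\lambda_i=r+t\rho$, which implies $(iii)$.

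Finally, $1-t\tau\ge r\tau$, so by $(i)$ and $(iii)$,
\[
0\le\bar s-\rho<r\tau-\rho(1-t\tau)\le r\tau(1-\rho).
\]
Thus $\rho<1$, and $(iv)$ follows from Markov's inequality applied to $s-\rho$.
\end{proof}

With the notation of Lemma~\ref{balance}, let $T$ consist of $n_j$ copies of $v_j$ for $j\in[m]$, and put $R_i(T)=\lambda_i-z_i(T)$. By $(ii)$,
\begin{equation}\label{room}
R_i(T)=1-\sum_j(n_j-y_j)z_i(v_j),\qquad C(T)=\{v:\ z_i(v)\ge R_i(T)\text{ for some } i\}.
\end{equation}

The second lemma is needed only for Theorem~\ref{many}$(ii)$. Its proof uses the iterated rounding method of Beck and Fiala \cite{BF}, with a separate argument for the last step.

\begin{lemma}\label{round}
Let $A=(a_{ij})$ be a nonnegative $r\times m$ matrix whose column sums are at most $1$. Let $f\in[0,1]^m$ have integer sum $g$, and let $b_1,\ldots,b_r\ge0$ with $\sum_i b_i<1$. Then there exists $h\in\{0,1\}^m$ with sum $g$ such that
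\[
\sum_j a_{ij}(h_j-f_j)<1-b_i\qquad\text{for all } i\in[r].
\]
\end{lemma}

\begin{proof}
We use induction on $r+m$; the assertion is trivial if $r=0$ or $m=0$. If some $f_j$ is an integer, we put $h_j=f_j$ and delete column $j$. If $\sum_j a_{ij}(1-f_j)<1-b_i$ for some $i$, then every $h$ satisfies the $i$th inequality, and we delete row $i$. So we may assume that neither happens. Then $g\ge 1$ and
\[
r-1<\sum_i(1-b_i)\le\sum_j(1-f_j)=m-g,
\]
which gives $r\le m-g$.

Suppose $g\ge 2$. Then $r+1<m$, so there is a nonzero vector $w$ with $Aw=0$ and $\sum_jw_j=0$. Move $f$ in the direction $w$ until some coordinate becomes an integer. This changes neither $Af$ nor $g$, and we can now delete a column and apply induction.

Now suppose $g=1$. For $i\in[r]$, let $L_i$ be the set of $l\in[m]$ such that $a_{il}-\sum_ja_{ij}f_j\ge 1-b_i$, and let $F_i=\sum_{l\in L_i}f_l$. If $L_i\ne\emptyset$, put $a=\min\{a_{il}:l\in L_i\}$. Since $a\le 1$,
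\[
1-b_i\le a-\sum_ja_{ij}f_j\le a(1-F_i)\le 1-F_i.
\]
Hence $F_i\le b_i$, which also holds when $L_i=\emptyset$. So $\sum_iF_i<1$, and some $l\in[m]$ lies in no $L_i$. We take $h$ to be the $l$th unit vector.
\end{proof}

\section{Monochromatic fractional matchings}

A \emph{fractional matching} of a $k$-graph $G$ is a function $\varphi:E(G)\to[0,1]$ with $\sum_{e\ni v}\varphi(e)\le 1$ for every vertex $v$. Its \emph{size} is $\sum_e\varphi(e)$, and $\nu^*(G)$ denotes the maximum size. A \emph{fractional vertex cover} is a function $w:V(G)\to[0,1]$ with $w(e)\ge 1$ for every edge $e$. By linear programming duality, $G$ has a fractional vertex cover of total weight $\nu^*(G)$.

Let $0<D<1$ and $\tau>0$. We call $(D,\tau)$ \emph{admissible} for $(k,r)$ if the following holds: whenever $x$ is an $r$-weighting of a set $V$ with $\bar x_i<\tau$ for all $i$, there is a multiset $T$ of $k-1$ elements of $V$ with $\mu(C(T))<D$. In this section, we find three families of admissible pairs, and then show that admissible pairs give fractional matchings. In the first three proofs, $x$ is such a weighting, and we use the notation of Lemma~\ref{balance}.

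\begin{lemma}\label{low}
Let $k,r\ge2$ and $0<\tau\le 1/(k+2r-2)$. Then $(r\tau,\tau)$ is admissible for $(k,r)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{balance} with $t=k+r-2$. We have $\sum_j\lfloor y_j\rfloor>t-m\ge k-2$. So there are integers $0\le n_j\le y_j$ with sum $k-1$. By \eqref{room}, the corresponding multiset $T$ satisfies $R_i(T)\ge 1$ for all $i$. Hence $s\ge 1$ on $C(T)$, and $\mu(C(T))<r\tau$ by Lemma~\ref{balance}$(iv)$.
\end{proof}

The next lemma is the main step for two colors. Here one rounding is not enough, and we compare two.

\begin{lemma}\label{high}
Let $k\ge 2$, $\frac12\le D\le\frac{k+2}{2k+2}$, and $\tau=\frac{2D}{k+2}$. Then $(D,\tau)$ is admissible for $(k,2)$.
\end{lemma}

\begin{proof}
Note that $\tau\le 1/(k+1)$ and $D\le 2/3$. Apply Lemma~\ref{balance} with $t=k-1$ and $r=2$. We claim that

\begin{itemize}
\item[(1)] there are multisets $T,T'$ of size $k-1$ and reals $\xi,\xi'\ge0$ with $\xi+\xi'\le\rho$ such that
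\[
(R_1(T),R_2(T))=(1+\xi,1-\xi)\quad\text{and}\quad(R_1(T'),R_2(T'))=(1-\xi',1+\xi').
\]
\end{itemize}
If all $y_j$ are integers, let $T=T'$ have multiplicities $y_j$, and let $\xi=\xi'=0$. Otherwise $m=2$ and neither $y_j$ is an integer. Since $s(v_1)=s(v_2)=\rho$, we may label $v_1,v_2$ so that
\[
z_1(v_1)-z_1(v_2)=z_2(v_2)-z_2(v_1)=d\qquad\text{with } 0\le d\le\rho.
\]
Let $T$ have multiplicities $\lfloor y_1\rfloor,\lceil y_2\rceil$, and let $T'$ have multiplicities $\lceil y_1\rceil,\lfloor y_2\rfloor$. By \eqref{room}, the claim holds with $\xi=(y_1-\lfloor y_1\rfloor)d$ and $\xi'=d-\xi$. $\Box$

\medskip

By symmetry between the colors, we may assume that $\xi\le\xi'$. Put $\alpha=\max\{\rho,1-\xi\}$. Since $\xi\le\rho/2$,
\[
\max\{\rho,1-\rho/2\}\le\alpha\le 1.
\]
Next, we show that

\begin{itemize}
\item[(2)] $s\ge\alpha$ on $C(T)$, and $s\ge 2-\alpha$ on $C(T)\cap C(T')$.
\end{itemize}
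The first part follows from (1), \eqref{room}, and $s\ge\rho$. For the second, let $v\in C(T)\cap C(T')$. If $z_1(v)\ge 1+\xi$ or $z_2(v)\ge 1+\xi'$, then $s(v)\ge 1+\xi\ge 2-\alpha$. Otherwise $z_2(v)\ge 1-\xi$ and $z_1(v)\ge 1-\xi'$, so $s(v)\ge 2-\rho\ge 2-\alpha$. $\Box$

\medskip

Suppose that $\mu(C(T))\ge D$ and $\mu(C(T'))\ge D$. Then $\mu(C(T)\cap C(T'))\ge 2D-1$. By (2),
\[
s\ge\rho+(\alpha-\rho)\one_{C(T)}+(2-2\alpha)\one_{C(T)\cap C(T')},
\]
and the coefficients are nonnegative. Taking averages and using $2-3D\ge0$, we get
\begin{align*}
\bar s&\ge\rho+(\alpha-\rho)D+(2-2\alpha)(2D-1)\\
&=(1-D)\rho+4D-2+(2-3D)\alpha\\
&\ge(1-D)\rho+4D-2+(2-3D)\max\{\rho,1-\rho/2\}.
\end{align*}
Call the last expression $G(\rho)$. The function $G$ is affine on $[0,2/3]$ and on $[2/3,1]$, and
\[
G(0)=D\ge 2\tau,\qquad G(2/3)=\frac{4D}3=\tau\Big(2+\frac23(k-1)\Big),\qquad G(1)=1\ge(k+1)\tau.
\]
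Hence $\bar s\ge G(\rho)\ge\tau(2+(k-1)\rho)$, which contradicts Lemma~\ref{balance}$(iii)$. So one of $T$ and $T'$ is the required multiset.
\end{proof}

For more colors, we use all roundings at once.

\begin{lemma}\label{all}
Let $k,r\ge 2$, $\tau=1/(k+r-1)$, and $\eta=(k-1)\tau/\binom{r}{\lfloor r/2\rfloor}$. Then $(1-\eta,\tau)$ is admissible for $(k,r)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{balance} with $t=k-1$. Let $f_j=y_j-\lfloor y_j\rfloor$; then $g=\sum_jf_j$ is an integer. For each $h\in\{0,1\}^m$ with sum $g$, let $T_h$ consist of $\lfloor y_j\rfloor+h_j$ copies of $v_j$ for $j\in[m]$. This gives at most $\binom{r}{\lfloor r/2\rfloor}$ multisets, each of size $k-1$.

Let $v\in V$ with $s(v)<1$. The matrix $(z_i(v_j))$ has column sums $\rho<1$, so we may apply Lemma~\ref{round} to it with $b_i=z_i(v)$. By \eqref{room}, we obtain $h$ such that $z_i(v)<R_i(T_h)$ for all $i$, that is, $v\notin C(T_h)$. By Lemma~\ref{balance}$(iv)$, the set of such $v$ has measure greater than $1-r\tau=(k-1)\tau$. Therefore $\mu(V\setminus C(T_h))>\eta$ for some $h$.
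\end{proof}

To apply these lemmas to a $k$-graph, we have to replace multisets by sets. We also allow a small loss in the codegree, which will occur when we sample.

\begin{lemma}\label{frac}
Let $(D,\tau)$ be admissible for $(k,r)$, let $\gamma>0$, and let $\varepsilon=(1-D)\gamma/4$. The following holds for all sufficiently large $N$. If $G$ is an $r$-edge-colored $k$-graph on $N$ vertices with $\delta_{k-1}(G)\ge(D-\varepsilon)N$, then $\nu^*(G_i)\ge(\tau-\gamma)N$ for some $i\in[r]$.
\end{lemma}

\begin{proof}
Suppose not. Then each $G_i$ has a fractional vertex cover $w_i$ of total weight less than $(\tau-\gamma)N$. We modify these covers in three steps.

First, round every value up to a multiple of $1/L$, where $L=\lceil4/\gamma\rceil$. Second, for every vertex whose vector of $r$ rounded values is taken by fewer than $k$ vertices, raise all its values to $1$. This affects at most $k(L+1)^r\le\gamma N/4$ vertices. Third, add a set $W$ of $\lceil\gamma N/4\rceil\le\gamma N/3$ new elements, all of whose values are $1$.

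We obtain an $r$-weighting $x$ of $V=V(G)\cup W$ with
\[
x_i(V)<\Big(\tau-\gamma+\frac\gamma4+\frac\gamma4+\frac\gamma3\Big)N<\tau|V|\qquad\text{for } i\in[r].
\]
So there is a multiset $T$ of size $k-1$ with $|C(T)|<D|V|$.

Since $C(T)\ne V$, no member of $T$ has a value equal to $1$. Hence, for each member $v$ of $T$, at least $k$ vertices of $G$ have the vector $x(v)$. We can therefore choose a $(k-1)$-set $S\subseteq V(G)$ with $x_i(S)=x_i(T)$ for all $i$. As $x_i\ge w_i$ on $V(G)$, every vertex that extends $S$ to an edge lies in $C(T)$. Also $W\subseteq C(T)$. Since $(1-D)|W|\ge\varepsilon N$, we get
\[
|C(T)|\ge(D-\varepsilon)N+|W|\ge D(N+|W|)=D|V|,
\]
a contradiction.
\end{proof}

\section{Monochromatic matchings}

We now convert fractional matchings into matchings. As in \cite{AFHRRS}, we combine fractional matchings of random subgraphs so that every pair of vertices receives little weight. Then we apply the following form of the theorems of Frankl and R\"odl \cite{FR} and Pippenger, which is due to Kahn \cite{Ka}.

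\begin{lemma}[Kahn]\label{kahn}
For every $k\ge2$ and $\gamma>0$, there exists $\sigma>0$ such that the following holds. If $\varphi$ is a fractional matching of a $k$-graph $H$ and $\sum_{e\supseteq\{v,v'\}}\varphi(e)\le\sigma$ for all distinct vertices $v,v'$, then $\nu(H)\ge(1-\gamma)\sum_e\varphi(e)$.
\end{lemma}

The color given by Lemma~\ref{frac} may depend on the random subgraph. To find one color that works on average, we use McDiarmid's inequality \cite{Mc}. It states that if $Z$ is a function of $N$ independent random variables, and changing one variable changes $Z$ by at most $1$, then each of the events $Z\ge\E Z+a$ and $Z\le\E Z-a$, where $a>0$, has probability at most $e^{-2a^2/N}$.

\begin{lemma}\label{integer}
If $(D,\tau)$ is admissible for $(k,r)$ and $\tau\le 1$, then $m_{k,r}(n,D)\ge(\tau-o(1))n$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\tau/3$ and let $\varepsilon=(1-D)\gamma/4$. Choose $N$ large enough for Lemma~\ref{frac} and so that
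\[
k\le\varepsilon N/2,\qquad N^ke^{-\varepsilon^2N/2}<1/4,\qquad re^{-2\gamma^2N}<1/4.
\]
Let $n$ be sufficiently large in terms of $N$, and let $H$ be an $r$-edge-colored $k$-graph on $n$ vertices with $\delta_{k-1}(H)\ge Dn$.

Choose vertices $u_1,\ldots,u_N$ of $H$ independently and uniformly at random, and write $u(I)=\{u_j:j\in I\}$. Define a colored $k$-graph $G$ on $[N]$ by letting a $k$-set $I$ be an edge of color $i$ if $u(I)\in E(H_i)$. We claim that

\begin{itemize}
\item[(1)] $\E\,\nu^*(G_i)\ge(\tau-2\gamma)N$ for some $i\in[r]$.
\end{itemize}
Fix a $(k-1)$-set $I\subseteq[N]$, and condition on distinct values of $u_j$, $j\in I$. The degree of $I$ in $G$ is then binomial with $N-k+1$ trials and success probability at least $D$. Its mean is at least $DN-k$, so it is less than $(D-\varepsilon)N$ with probability at most $e^{-\varepsilon^2N/2}$. Two of the $u_j$ coincide with probability at most $N^2/n<1/4$. Hence $\delta_{k-1}(G)\ge(D-\varepsilon)N$ with probability greater than $1/2$. In that event, Lemma~\ref{frac} gives $\max_i\nu^*(G_i)\ge(\tau-\gamma)N$.

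Changing $u_j$ affects only the edges containing $j$, so it changes each $\nu^*(G_i)$ by at most $1$. Thus, with probability greater than $3/4$, we have $\nu^*(G_i)\le\E\,\nu^*(G_i)+\gamma N$ for all $i$. Some outcome lies in both events, and (1) follows. $\Box$

\medskip

Fix $i$ as in (1). For each outcome $u$, choose a maximum fractional matching $\varphi_u$ of $G_i$. For $e\in E(H_i)$, put
\[
\varphi(e)=\frac nN\,\E\sum_{I\in E(G_i):\ u(I)=e}\varphi_u(I).
\]
For each $j\in[N]$, the edges containing $j$ have total $\varphi_u$-weight at most $1$. Therefore, for distinct $v,v'\in V(H)$,
\begin{align*}
\sum_{e\ni v}\varphi(e)&\le\frac nN\,\E\,|\{j:u_j=v\}|=1,\\
\sum_{e\supseteq\{v,v'\}}\varphi(e)&\le\frac nN\,\E\,|\{(j,j'):u_j=v,\ u_{j'}=v'\}|\le\frac Nn.
\end{align*}
So $\varphi$ is a fractional matching of $H_i$, and its size is at least $(\tau-2\gamma)n$ by (1). Since $n$ is large, Lemma~\ref{kahn} gives $\nu(H_i)\ge(1-\gamma)(\tau-2\gamma)n\ge(\tau-3\gamma)n$. As $\gamma$ can be arbitrarily small, the lemma follows.
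\end{proof}

\section{Conclusion}

We now prove the results stated in Section 1 and discuss the remaining cases. We use the fact that $m_{k,r}(n,\delta)$ is nondecreasing in $\delta$.

\begin{proof}[Proof of Theorem~\ref{many}]
Let $\tau=\min\{\delta/r,1/J\}$. By Lemmas~\ref{low} and \ref{integer},
\[
m_{k,r}(n,\delta)\ge m_{k,r}(n,r\tau)\ge(\tau-o(1))n.
\]
If $\delta\le r/J$, then $\tau=\delta/r$, and the bound is tight by Lemma~\ref{upper}$(i)$. If $\delta\le\lfloor J/r\rfloor/J$, it is tight by parts $(i)$ and $(iii)$ of Lemma~\ref{upper}. This proves $(i)$.

In $(ii)$, the upper bound on $\delta^*(k,r)$ follows from Lemmas~\ref{all}, \ref{integer}, and \ref{upper}$(ii)$. The lower bound follows from Lemma~\ref{upper}$(iv)$, because $\lceil(k+r)/r\rceil/(k+r)<1/r+1/(k+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two} and Corollary~\ref{threshold}]
If $\delta\le1/2$, then $f_k(\delta)=\min\{\delta/2,1/(k+2)\}$, and the lower bound is Theorem~\ref{many}$(i)$ with $r=2$. If $\delta\ge1/2$, put $D=\min\{\delta,\frac{k+2}{2k+2}\}$. Then $f_k(\delta)=2D/(k+2)$, and the lower bound follows from Lemmas~\ref{high} and \ref{integer}.

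For the upper bound, parts $(i)$ and $(ii)$ of Lemma~\ref{upper} give the terms $\delta/2$ and $1/(k+1)$ for all $\delta$. Part $(iii)$ gives the term $1/(k+2)$ for $\delta\le1/2$ if $k$ is even, and for $\delta\le\frac{k+1}{2k+4}$ if $k$ is odd. Part $(v)$ gives the term $2\delta/(k+2)$ for $\delta\ge1/2$ if $k$ is even, and for $\delta\ge\frac{k+2}{2k+3}$ if $k$ is odd. This proves the theorem.

In particular, $m_{k,2}(n,\delta)=(f_k(\delta)+o(1))n$ for every $k$ and every $\delta\ge\frac{k+2}{2k+3}$. Since $f_k(\delta)=1/(k+1)$ exactly when $\delta\ge\frac{k+2}{2k+2}$, the corollary follows.
\end{proof}

We have not determined $m_{k,2}(n,\delta)$ asymptotically when $k$ is odd and $\frac{k+1}{2k+4}<\delta<\frac{k+2}{2k+3}$. In this interval, Theorem~\ref{two} and monotonicity give
\[
\frac1{k+2}-o(1)\le\frac{m_{k,2}(n,\delta)}n\le\frac2{2k+3}+o(1),
\]
and the two constants differ by less than $1/(2k^2)$. The constructions fall short here because $k+2$ cannot be split into two equal integers. The proof of Lemma~\ref{high} does not detect this, as it uses only one linear combination of the two covers.

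We have also not determined $\delta^*(k,r)$ for $k,r\ge3$. The factor $\binom{r}{\lfloor r/2\rfloor}$ in Theorem~\ref{many}$(ii)$ is the number of roundings in Lemma~\ref{all}, and it equals $r$ only for $r\le3$. We conjecture that $\delta^*(k,r)\to1-1/r$ as $k\to\infty$ for every fixed $r$. Our results prove this for $r=2$ and $r=3$.

\end{document}
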